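\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathcal{E}}

\title{Simple Explicit Incremental Voronoi Diagrams\\ in Near Square-Root Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the graph of the Voronoi diagram of $N$ points in the plane, or the dual graph of the convex hull of $N$ points in space, can be stored explicitly and updated in sublinear time per insertion. Arseneva et al.\ first showed this with amortized time $\Ot(N^{3/4})$, where $\Ot$ hides polylogarithmic factors. The structure described here is simpler and takes $O(\sqrt N\log^4 N)$ deterministic amortized time. Its analysis does not rely on the $O(\sqrt N)$ bound of Allen et al.\ on the amortized number of combinatorial changes, and reproves that bound in a few lines.
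\end{abstract}

\section{Introduction}

Adding a site to a planar Voronoi diagram, or a point to a three-dimensional convex hull, amounts to cutting a convex polytope with a plane. Each cut may move a linear number of vertices, so their coordinates cannot be kept up to date in sublinear time. The underlying graph changes much more slowly.

\paragraph{Incremental Voronoi diagrams.}
Aronov et al.~\cite{Aronov} measured this change in \emph{links} and \emph{cuts}, that is, edge insertions and deletions. Allen et al.~\cite{Allen} proved that $O(\sqrt N)$ of them per insertion suffice, amortized, with a matching lower bound in their combinatorial model. For sites in convex position they could also find the changes, in $O(\sqrt N\log^7N)$ amortized time. Arseneva, Iacono, Koumoutsos, Langerman and Zolotov~\cite{AIKLZ} handled arbitrary sites in $\Ot(N^{3/4})$ amortized time and pointed out the remaining gap. We know of no later simplification or improvement.

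\paragraph{Our result.}
We prove the theorem of~\cite{AIKLZ}, for both Voronoi diagrams and convex hulls, with the bound $O(\sqrt N\log^4N)$ (Theorem~\ref{thm:main}). The word \emph{explicit} has the same meaning as there. The graph is held in adjacency lists that are correct after every insertion, and the sites defining a vertex are retrieved from search trees, here in $O(\log N)$ time.

Besides textbook tools we use a single instance of Chan's structure for extreme point queries~\cite{Chan19}, on which~\cite{AIKLZ} also relies. Even this can be avoided: Section~\ref{sec:discussion} obtains $\Ot(N^{2/3})$ from static structures alone.

\subsection{Brief outline of the approach}

\paragraph{Young and old facets.}
We group the insertions into phases of about $\sqrt N$ and call the facets created in the current phase \emph{young}. Most of the vertices removed by a cut lie on exactly one young facet and merely slide along their third edge, which does not change the graph. The other removed vertices are \emph{doomed}. Apart from $O(\sqrt N)$ per insertion, each doomed vertex uses up a vertex or an edge that existed when the phase began, so a whole phase has only $O(N)$ of them.

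The difficulty is to find the doomed vertices without visiting the sliding ones, since a doomed vertex may sit in the middle of a long sliding path. Our main observation (Lemma~\ref{lem:test}) is that such a vertex is attached to a second path, which planarity traps behind the first. The ends of the second path then show up on the boundary of the new facet, where one search in a sorted list detects them.

\paragraph{Relation to earlier work.}
Sliding is the \emph{preserving operation} of Allen et al.~\cite{Allen}. Keeping facet labels implicitly in trees follows~\cite{Aronov,Allen,AIKLZ}. Young facets play the part of the big cells of~\cite{AIKLZ}: they are few, so all of them can be inspected at every insertion. Working in phases, with a preprocessed polytope and a small set of recent planes, is a standard technique that Chan~\cite{Chan03,Chan19} used to maintain the number of vertices of a convex hull.

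Classifying facets by age instead of size, together with Lemma~\ref{lem:test}, removes several parts of~\cite{AIKLZ}: the circle-reporting structures attached to each big cell, the graph of big cells, the conversions between small and big cells, and the case analysis of the update. No result of~\cite{Allen} or~\cite{AIKLZ} is used in our proofs.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines and counts the doomed vertices. Sections~\ref{sec:ds} and~\ref{sec:insert} describe the structure and an insertion. Section~\ref{sec:find} finds the doomed vertices, Section~\ref{sec:change} updates the graph, and Section~\ref{sec:phase} starts a new phase. Section~\ref{sec:time} proves the main theorem.

\section{Preliminaries and definitions}\label{sec:prelim}

We work on the real RAM and solve the following problem; the reductions to it are in Section~\ref{sec:time}. We start from a bounded convex polytope in $\R^3$ that has at most six facets and is \emph{simple}, meaning that each vertex lies on three edges and three facets. Halfspaces arrive one at a time, and each is intersected with the current polytope $P$. We assume that the new halfspace contains some vertex of $P$ and that its boundary plane contains none. Thus $P$ stays simple.

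A facet keeps its identity as it is trimmed. \emph{Left}, \emph{right} and \emph{counterclockwise} refer to the view from outside $P$. Recall that a polytope with $m$ facets has fewer than $2m$ vertices and fewer than $3m$ edges, that two facets share at most one edge, and that an edge with both ends on a facet is an edge of that facet.

\begin{theorem}[Chan {\cite[Section 4]{Chan19}}]\label{thm:chan}
A set of $m$ points in $\R^3$ can be preprocessed deterministically in $O(m\log m)$ time so that a point can be deleted in $O(\log^4m)$ amortized time, and a point extreme in a query direction can be found in $O(\log^2m)$ time.
\end{theorem}

The insertions are divided into \emph{phases}. A phase that begins when there are $n$ halfspaces, counting the initial ones, lasts for $k=\lceil\sqrt n\rceil$ insertions.

\begin{definition}
A facet is \emph{young} if it was created in the current phase or is one of the initial facets. Otherwise it is \emph{old}. A vertex is \emph{old} if it lies on no young facet, \emph{plain} if it lies on exactly one, and a \emph{joint} if it lies on two or three. The young facet of a plain vertex is its \emph{host}, and its edge that is not on the host is its \emph{leg}.
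\end{definition}

A leg is shared by two old facets. There are $O(k)$ young facets. Their adjacency graph is simple and planar, so they share $O(k)$ edges, and hence there are $O(k)$ joints. (The initial facets stay young only to keep the bounding box of Section~\ref{sec:time} out of Chan's structure.)

\subsection{Combinatorial changes and sliding vertices}

Consider the insertion of a halfspace $h$ with boundary plane $H$. Vertices of $P$ outside $h$ are \emph{red} and the others are \emph{blue}. An edge is \emph{crossing} if its ends have different colors.

Suppose that some vertex is red. The new facet is the convex polygon $F=P\cap H$. Its boundary $C$ has one vertex on each crossing edge, and one side on each facet of $P$ that has both colors. The red vertices of such a facet are consecutive and form its \emph{red arc}. The part of $\partial P$ on the red side of $H$, including $C$, is a closed topological disk $K$. We orient $C$ so that $K$ lies on its left; this is the counterclockwise orientation of $F$ in $P\cap h$.

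\begin{definition}\label{def:seed}
The \emph{seeds} are
\begin{itemize}
\item the red old vertices and the red joints,
\item the ends of the red arc of each young facet that has both colors, and
\item one arbitrarily chosen vertex of each young facet that is entirely red.
\end{itemize}
A red vertex $v$ that is not a seed is therefore plain, and both its neighbors on its host are red. We say that $v$ \emph{slides} if its leg is crossing, and we then write $x(v)$ for the point where the leg meets $H$. All red vertices that do not slide, including the seeds, are \emph{doomed}.
\end{definition}

\begin{observation}\label{obs:side}
Two adjacent sliding vertices $u,v$ have the same host. If $v$ follows $u$ counterclockwise on it, then $u$ and $v$ are the only red vertices of the facet $g$ to the right of $uv$, and $g\cap H$ is a side of $C$, directed from $x(u)$ to $x(v)$.
\end{observation}

\begin{proof}
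The edge $uv$ is not crossing, so it is the leg of neither vertex and lies on both hosts. The hosts coincide because $u$ is plain. The facet $g$ contains both legs, so its part in $K$ is the quadrilateral with counterclockwise vertices $v,u,x(u),x(v)$.
\end{proof}

\begin{lemma}\label{lem:count}
The insertions of one phase have $O(n+k^2)$ doomed vertices in total.
\end{lemma}

\begin{proof}
Each insertion has $O(k)$ seeds that are not old. Every vertex created during the phase lies on a young facet, so the old seeds are among the fewer than $2n$ vertices present at its start, and each is removed once.

Any other doomed vertex has a leg with two red ends. This leg is shared by two old facets, so it is all that remains of one of the fewer than $3n$ edges present at the start of the phase. That edge now disappears for good, and we charge it for at most two vertices.
\end{proof}

\section{Description of the data structure}\label{sec:ds}

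Each edge is represented by two opposite \emph{darts} (directed edges) that point to each other. We store the following.

\begin{itemize}
\item The graph $G$ of $P$ as adjacency lists. Each vertex lists its three outgoing darts in counterclockwise order.
\item For each facet, a record with its plane and its age, and a balanced tree of the darts that run counterclockwise around it, in that order. The trees have parent pointers and subtree sizes, and can be split and concatenated in $O(\log n)$ time. The root and the facet record point to each other.
\item A list of the young facets and a list of the joints.
\item The structure $\E$ of Theorem~\ref{thm:chan} on the old vertices.
\end{itemize}

No coordinates are stored in $G$. By walking up the trees we find the three facets of a vertex in $O(\log n)$ time, and hence its coordinates, its color, and its host and leg if it is plain. In the same time we can find the position of a vertex on a facet, or the vertex at a given position. Since $C$ is convex, the cyclic order of three of its vertices is decided by an orientation test in $H$. We can therefore sort vertices of $C$, and search among them, by comparisons.

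\section{Insertion of a halfspace}\label{sec:insert}

Figure~\ref{fig:insert} summarizes an insertion. In the next two sections $d$ denotes its number of doomed vertices.

\begin{figure}[h]
\hrule\medskip
\begin{enumerate}
\item Find the seeds. If there are none, no vertex is red; go to Step 5.
\item Mark the seeds, and then every doomed vertex adjacent to a marked one, until there is no such vertex left to mark.
\item The unmarked red vertices form paths. Find the doomed vertices on them by bisection.
\item Delete the doomed vertices and complete the cycle $C$.
\item If this was the last insertion of the phase, start a new phase.
\end{enumerate}
\hrule
\caption{Inserting a halfspace $h$.}\label{fig:insert}
\end{figure}

\section{Recognizing doomed vertices}\label{sec:find}

\subsection{Seeds and their neighbors}

\paragraph{Step 1.}
We query $\E$ in the direction of the outer normal of $h$. As long as the answer is red, we report it, delete it from $\E$ and repeat. This yields the red old vertices. We test the joints one by one.

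On each young facet we find the red arc, or learn that the facet has only one color. This is the problem of intersecting a convex polygon with a line, which binary search solves with $O(\log n)$ accesses to vertices~\cite{CD}. Apart from the operations on $\E$, the step takes $O(k\log^2n)$ time.

\paragraph{Step 2.}
Once the seeds are known, we can test whether a given vertex is doomed in $O(\log n)$ time. So this step is a graph search that takes $O(d\log n)$ time.

\subsection{Doomed vertices inside chains}

The marked vertices of a young facet cut its boundary into paths of unmarked vertices. Each path has a single color, because the ends of the red arc are marked. We call the red paths \emph{chains} and direct them counterclockwise around their host. Two facts are immediate.
\begin{itemize}
\item[(a)] Every unmarked red vertex lies on exactly one chain, since it is plain and its host contains a seed.
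\item[(b)] The end vertices of a chain slide, since they are adjacent to marked vertices and were left unmarked.
\end{itemize}
There are at most $3d$ chains. We obtain them, as intervals of positions, by sorting the marked vertices on each young facet and testing the color of one vertex in each nonempty gap. We then sort along $C$ the set
\[
X=\{\,x(u) : u \text{ is an end vertex of a chain}\,\}.
\]
All this takes $O(d\log n)$ time.

\begin{lemma}\label{lem:test}
Let $A=v_1\dots v_m$, with $m\ge2$, be a subpath of a chain, and suppose that $v_1$ and $v_m$ slide. Then all vertices of $A$ slide if and only if the open arc of $C$ from $x(v_1)$ to $x(v_m)$ contains no point of $X$.
\end{lemma}

\begin{proof}
Suppose that all vertices of $A$ slide. By Observation~\ref{obs:side}, the vertices of $C$ in the open arc are exactly $x(v_2),\dots,x(v_{m-1})$. None of $v_2,\dots,v_{m-1}$ is an end of a chain, so none of these points is in $X$.

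Suppose now that $v_i$ is doomed, where $1<i<m$. The curve
\[
\gamma = x(v_1)\,v_1\,v_2\cdots v_m\,x(v_m)
\]
is simple, lies in the disk $K$, and meets $C$ only at its ends. It cuts $K$ into two regions, and the region $R$ on its right is bounded by $\gamma$ and the arc in question. The host $f$ of $A$ lies to the left of $A$, so the leg $v_iw$ of $v_i$ leaves $\gamma$ to the right. The vertex $w$ is red because $v_i$ is doomed and is not a seed. It is not on $f$, because the leg is not an edge of $f$. Hence $w$ is in the interior of $R$.

If $w$ were marked, Step 2 would have marked $v_i$. So by (a), $w$ lies on a chain $B$. The host of $B$ is not $f$, so $B$ is disjoint from $A$. Walk from $w$ along $B$ to an end vertex $u$, which slides by (b), and then along the leg of $u$ to $x(u)$. This walk stays in $K$ and never meets $\gamma$. Therefore it stays in $R$, and $x(u)\in X$ lies in the open arc.
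\end{proof}

\paragraph{Step 3.}
We can now decide in $O(\log n)$ time whether a subpath of a chain contains a doomed vertex. We test its ends directly. If they are distinct and both slide, we search in $X$ and apply Lemma~\ref{lem:test}.

We run this test on every chain. When the answer is yes, we report the subpath if it is a single vertex, and otherwise recurse on its two halves. Each doomed vertex lies in $O(\log n)$ tested subpaths, so there are $O(d\log n)$ tests, which take $O(d\log^2n)$ time. By (a), all doomed vertices are now known.

\section{Implementing the changes}\label{sec:change}

This section describes Step 4. The vertices of $P'=P\cap h$ are the blue vertices and the vertices of $C$. Its edges are the edges of $P$ with two blue ends, the blue parts of the crossing edges, and the sides of $C$. Before changing anything, we record the facets and colors of all doomed vertices and their neighbors, and the facets of the edges at doomed vertices.

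\paragraph{Updating the graph.}
We delete the doomed vertices with their edges. From now on, the record of each sliding vertex $v$ stands for $x(v)$; this requires no work. Every remaining edge of $G$ is then an edge of $P'$. Indeed, it joins two blue vertices, or it is the leg of a sliding vertex, or it joins two sliding vertices and is a side of $C$ by Observation~\ref{obs:side}.

For each crossing edge whose red end was doomed, we create its vertex on $C$ and link it to the blue end. Now only sides of $C$ are missing. Call the created vertices, and the sliding vertices that lost a neighbor, \emph{ports}. There are at most $3d$ ports, and there is at least one because $G$ was connected. Both ends of a missing side are ports, since all other vertices still have degree three.

We sort the ports along $C$ and link each port that lacks its outgoing side to the next port. The ports lacking that side are the created ones, and the sliding ones whose successor on the host was doomed. The result is the graph of $P'$, obtained with $O(d)$ links and cuts.

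In the adjacency list of a surviving vertex, each new edge takes the place of the one it replaces. At a created vertex the order is: incoming side, edge to the blue vertex, outgoing side. A sliding vertex already has this order, with $F$ in the place of its host.

\paragraph{Updating the trees.}
The successor of a dart around its facet is determined by the adjacency list of its head. Only $O(d)$ lists have changed, so only $O(d)$ pairs of consecutive darts have been destroyed or created. We split the trees at the former, discard the deleted darts, and concatenate at the latter. This produces the trees of $P'$.

It remains to attach the roots to facet records. A facet of $P$ with no doomed vertex is either entirely blue or, as it cannot be the host of a red vertex, a facet $g$ as in Observation~\ref{obs:side}. In both cases its tree is untouched and still correct. Every other facet of $P'$ is either $F$ or lies across a newly linked side from $F$. So for each newly linked side we attach the tree of its forward dart to $F$. We attach the tree of its backward dart to the recorded facet that contains the crossing edges at both ends of the side.

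\paragraph{Updating the lists.}
We add $F$ to the young facets and drop those that were entirely red. We drop the red joints and add the created vertices that are joints. Nothing else changes: blue vertices keep their facets, sliding vertices remain plain, and no old vertex is created. In particular $\E$ is up to date after Step 1.

Altogether, Step 4 takes $O(k+d\log n)$ time.

\section{When young facets become old}\label{sec:phase}

At the start of a phase we declare all facets except the initial ones old. We then classify every vertex, rebuild the two lists, and build $\E$ from scratch. The graph and the trees are left as they are. This takes $O(n\log n)$ time.

\section{Correctness and time complexity}\label{sec:time}

\begin{theorem}\label{thm:polytope}
In the setting of Section~\ref{sec:prelim}, the structure maintains the graph of the polytope. For every $N$, the first $N$ insertions take $O(N^{3/2}\log^4N)$ time and perform $O(N^{3/2})$ links and cuts.
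\end{theorem}

\begin{proof}
Sections~\ref{sec:find}--\ref{sec:phase} show that an insertion restores all parts of the structure. Apart from the operations on $\E$ and the start of a phase, it takes $O((k+d)\log^2n)$ time and $O(d)$ links and cuts. By Lemma~\ref{lem:count}, over one phase this adds up to $O((n+k^2)\log^2n)=O(n\log^2n)$ time and $O(n)$ links and cuts. During the phase, $\E$ is built once and receives $O(n)$ deletions and $O(n+k)$ queries, which take $O(n\log^4n)$ time.

Each complete phase increases $\sqrt n$ by at least $1/3$, because $(\sqrt n+1/3)^2\le n+\sqrt n$. So the first $N$ insertions meet $O(\sqrt N)$ phases, each with $n\le N+6$.
\end{proof}

\begin{theorem}\label{thm:main}
Each of the following can be maintained explicitly under insertions, deterministically, in $O(\sqrt N\log^4N)$ amortized time per insertion:
\begin{itemize}
\item[(i)] the graph of the Voronoi diagram of $N$ sites in the plane, no four on a circle;
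\item[(ii)] the dual graph of the convex hull of $N$ points in $\R^3$, no four on a plane.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Map a site $(a,b)$ to the halfspace $z\ge 2ax+2by-a^2-b^2$. The boundary of the intersection of these halfspaces projects onto the Voronoi diagram. As the initial polytope take the box
\[
|x|\le\omega,\qquad |y|\le\omega^2,\qquad |z|\le\omega^3 .
\]
For all sufficiently large $\omega$, the planes of the sites miss the top and bottom of the box, the center of every circle through three sites is strictly inside the rectangle $|x|\le\omega$, $|y|\le\omega^2$, and no bisector contains a corner of that rectangle. As no four sites are cocircular, no new plane passes through a vertex of the current polytope. The top corners are never cut off, so the assumptions of Section~\ref{sec:prelim} hold.

We treat $\omega$ as a symbol. Each geometric test made outside $\E$ is the sign of a polynomial of bounded degree in $\omega$, and we read it from the leading coefficient. The points in $\E$ do not depend on $\omega$, since old vertices are not on the box.

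The edges shared by two site facets are exactly the Voronoi edges. The others lie on the four side walls and form a frame that joins the ends of the unbounded edges, like the cycle at infinity in~\cite{Allen}. An insertion puts $O(1)$ new edges on the walls, and takes off only edges at their red arcs, which Step 1 locates. So, if desired, the frame edges can be kept flagged in $O(\log N)$ extra amortized time and skipped in traversals.

(ii) Place the origin inside the tetrahedron of the first four points, and map a point $p$ to the halfspace $\{q:\langle p,q\rangle\le1\}$. The intersection of these halfspaces is the polar of the hull, so its graph is the dual graph of the hull. The first four halfspaces form the initial polytope, and the origin always remains in the interior. The plane of $p$ passes through a vertex only if $p$ is coplanar with a facet of the hull, which is excluded.

In both cases Theorem~\ref{thm:polytope} gives the bound.
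\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:chan} is not needed to reach $\Ot(N^{3/4})$. Take $k=\lceil n^{2/3}\rceil$ and split the old vertices arbitrarily into $O(n^{2/3})$ groups of size $O(n^{1/3})$. Give each group a static structure for extreme points, which for $m$ points is built in $O(m\log m)$ time and answers a query in $O(\log m)$ time~\cite{DK}. In Step 1, query every group; if its extreme point is red, scan the group, remove its red vertices and rebuild it. A phase then has $O(n^{4/3})$ queries and $O(n)$ rebuildings. By Lemma~\ref{lem:count} the remaining work is $O(n^{4/3}\log^2n)$. The first $N$ insertions meet $O(N^{1/3})$ phases, so the amortized time is $O(N^{2/3}\log^2N)$.

Theorem~\ref{thm:main} closes, up to a polylogarithmic factor, the gap noted in~\cite{AIKLZ} between the update time and the amortized number of combinatorial changes. It does not give the output-sensitive bound that is also asked for there. We inspect every young facet at each insertion and rebuild $\E$ in each phase, even when the graph hardly changes.

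\end{document}
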